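# Optimal protection of quantum states from a random potential by translation with bounded stroke and speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a trapped quantum state can be protected from a static random potential by moving the trap. If the motion has stroke $L$ and speed at most $v$, the smallest disorder-averaged infidelity over a fixed time is of order $L^{-3}+v^{-2}$. This holds in one dimension, for any strength of the disorder and any fixed number of interacting particles. For $v\gg L^{3/2}$ we obtain the exact leading coefficient and an explicit periodic trajectory that attains it. Sinusoidal translation leaves an infidelity of at least order $1/L$ at every frequency. For the ground state of $N$ bosons in a harmonic trap the optimum is $24NS/(\hbar m\omega^3L^3)$, where $S$ is the integrated covariance of the disorder. For smooth potentials this value is maintained for longer than any power of $v/L^{3/2}$.

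## I. Introduction

Trapped atoms and electrons can be moved rapidly without being excited. A uniform force that compensates the acceleration carries any state along any path, as shown by fast-forward scaling and by invariant-based methods [1,2].

Masuda [3] proposed using such motion to protect a state from a static random potential. For constant velocity he argued, in first-order perturbation theory, that transitions disappear when $v\gg\omega_{mn}l$. Here $\omega_{mn}$ is a transition frequency and $l$ is a length over which the disorder averages out. For sinusoidal translation, and for condensates, he demonstrated the protection numerically.

Related forms of averaging have been studied elsewhere. Rapid current modulation suppresses the roughness of atom-chip potentials [4]. Orbital excitation of a shuttled electron has been calculated to first order in the disorder [5], and periodic shuttling has been observed to prolong spin coherence [6]. Dynamical decoupling has been extended to oscillators with quadratic Hamiltonians [7], and limits on all pulse sequences are known for a dephasing qubit [8]. We know of no result that identifies the best translation protocol, or the error that every such protocol must leave.

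In this paper we solve that problem for large stroke and speed, without expanding in the strength of the disorder. The answer has a simple interpretation. Translation cannot remove a uniform force, and over an interval of length $L$ the disorder has a least-squares slope of variance $12S/L^3$. We prove that no trajectory does better than leaving this slope, and we construct one that removes everything else to leading order.

The link between least-squares slopes, parabolic weights and inverse-cube variances is classical and is used in frequency metrology [9]. We also use standard tools of averaging theory: integration by parts [10], a rotating frame [11] and a high-frequency iteration [12].

Section II gives the model and the main theorem. Section III proves the lower bounds. Section IV constructs the optimal alternating translation and applies it to trapped bosons at long times.

## II. Model

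We set $\hbar=m=1$ and consider $N$ particles on a line, with

$$H_0=\sum_i\Big[\frac{p_i^2}{2}+V_0(x_i)\Big]+\sum_{i<j}w(x_i-x_j).\tag{1}$$

The functions $V_0$ and $w$ are nonnegative and locally integrable, and $w$ may also contain a repulsive contact term. The operator $H_0$ is defined by its quadratic form. We write $X=\sum_ix_i$.

To move the system along $R(t)$, the trap is replaced by the driving potential $V_0(x-R)-\ddot Rx$ [1]. After a shift of the coordinates and removal of the phase $e^{i\dot RX}$, the Hamiltonian in the presence of a random potential $V$ is

$$H(t)=H_0+\sum_iV(x_i+R(t)).\tag{2}$$

We denote the disorder average by $\mathbb E$ and make three assumptions.

1. $V$ is stationary and uniformly bounded, and $V$ and $-V$ have the same law.
2. The second and fourth moments $\mathbb E[V(y_1)\cdots V(y_j)]$ vanish when one point is farther than a fixed distance $r$ from all the others.
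3. The covariance $\Gamma(y)=\mathbb E[V(0)V(y)]$ has $S=\int\Gamma(y)\,dy>0$.

A rectangular potential of the type used in Ref. [3] is an example. Take steps of width $a$, independent heights uniform on $[-W/2,W/2]$, and a uniformly random offset. Then $S=aW^2/12$.

The initial state $\psi$ is normalized, lies in the domain of $H_0$, and satisfies $\||x|\psi\|<\infty$. Let $\Psi(t)$ be its evolution under Eq. (2), and let $\psi_t=e^{-iH_0t}\psi$. Energy conservation bounds $\|p\psi_t\|$, and therefore bounds $\||x|\psi_t\|$ on finite time intervals.

The quantity $D(\phi,\phi')=(1-|\langle\phi|\phi'\rangle|^2)^{1/2}$ is a unitarily invariant metric on rays, and $D\le\|\phi-\phi'\|$. We define the infidelity and its maximum up to a fixed time $T$ by

$$\epsilon(t)=\mathbb E\,D(\Psi(t),\psi_t)^2,\qquad \epsilon_T=\sup_{t\le T}\epsilon(t).\tag{3}$$

Let $\epsilon^*(L,v)$ be the infimum of $\epsilon_T$ over continuous trajectories, chosen independently of $V$, with $|R|\le L/2$ and speed at most $v$. The evolution under Eq. (2) is continuous under uniform approximation of $R$. Corners of a trajectory can therefore be rounded, and the infimum is the same for smooth motion that starts from rest.

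Finally, put $\Pi=|\psi\rangle\langle\psi|$, $Q=1-\Pi$, and

$$Y(t)=\int_0^te^{iH_0s}Xe^{-iH_0s}ds,\qquad\sigma(t)=\|QY(t)\psi\|.\tag{4}$$

A weak uniform force $\xi$ causes the infidelity $\xi^2\sigma(t)^2$. Since $X$ has no eigenvectors, $\sigma(t)>0$ for small $t>0$.

Below, $c$ and $C$ are positive constants that may depend on $H_0$, $\psi$, $T$ and the law of $V$, but not on $L$, $v$ or $R$. We write $\|\cdot\|_{\mathbb E}=(\mathbb E\|\cdot\|^2)^{1/2}$.

**Theorem 1.** *Suppose that $V$ has a uniformly bounded continuous derivative. For all sufficiently large $L$ and $v$,*

$$c\,(L^{-3}+v^{-2})\le\epsilon^*(L,v)\le C\,(L^{-3}+v^{-2}).\tag{5}$$

*If $L\to\infty$ and $v/L^{3/2}\to\infty$, then*

$$L^3\epsilon^*(L,v)\to12\,S\,\sup_{t\le T}\sigma(t)^2.\tag{6}$$

*The lower bound in Eq. (5), and Eq. (6) with $v=\infty$, need no differentiability of $V$.*

The limit in Eq. (6) is exactly linear in $S$, even for disorder much stronger than the level spacing of the trap.

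## III. Limits on the protection

### A. A bound for every trajectory

We first show that a small infidelity forces the trajectory to average out every nonzero wave number present in the disorder. Define

$$V_I(t)=e^{iH_0t}\sum_iV(x_i+R(t))\,e^{-iH_0t},\qquad K(t)=\int_0^tV_I(s)\,ds .$$

Then $\|V_I\|\le b:=N\sup|V|$. The operator $\delta(t)=e^{iH_0t}|\Psi(t)\rangle\langle\Psi(t)|e^{-iH_0t}-\Pi$ has operator norm $D(t):=D(\Psi(t),\psi_t)$. It obeys $\dot\delta=-i[V_I,\Pi+\delta]$, so

$$\delta(t)=-i[K(t),\Pi]-i\int_0^t[V_I,\delta]\,ds.\tag{7}$$

Since $\|[K,\Pi]\|=\|QK\psi\|$, we obtain

$$\mathbb E\|QK(t)\psi\|^2\le(1+2bT)^2\epsilon_T\qquad(t\le T).\tag{8}$$

The spectral density $\hat\Gamma(k)$ is nonnegative, continuous and integrable, with $\hat\Gamma(0)=S$. Put $n_k(s)=e^{iH_0s}\sum_ie^{ikx_i}e^{-iH_0s}$. For any fixed $\phi$,

$$\mathbb E\|QK(t)\phi\|^2=\int\frac{dk}{2\pi}\,\hat\Gamma(k)\Big\|\int_0^te^{ikR(s)}Qn_k(s)\phi\,ds\Big\|^2,\tag{9}$$

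and the same identity holds with $Q$ omitted.

Let $I$ be a compact set of nonzero wave numbers. The vector $u_k(s)=Qn_k(s)\psi$ never vanishes for $k\ne0$, because the level sets of $\sum_ie^{ikx_i}$ have measure zero. By continuity, its norm is bounded below on $I\times[0,T]$. Its time derivative is bounded there, because $[H_0,e^{ikx_i}]=e^{ikx_i}(kp_i+k^2/2)$. Hence $f_k=u_k/\|u_k\|^2$ and $\dot f_k$ are bounded.

Set $U_k(t)=\int_0^te^{ikR}u_k\,ds$. Integration by parts gives

$$G_k(t):=\int_0^te^{ikR(s)}ds=\langle f_k(t)|U_k(t)\rangle-\int_0^t\langle\dot f_k|U_k\rangle\,ds .$$

We square this, integrate over $k$, and use Eqs. (8) and (9). For every trajectory,

$$\int_I\hat\Gamma(k)\,|G_k(t)|^2dk\le C_I\,\epsilon_T\qquad(t\le T).\tag{10}$$

### B. Bounded velocity and simple alternating translation

Choose $k_0>0$ with $\hat\Gamma\ge S/2$ on $I=[k_0/2,k_0]$. If $|R(s)-R(0)|\le1/k_0$ up to a time $t\le T$, then $|G_k(t)|\ge t\cos1$ on $I$. Equation (10) gives

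$$\epsilon_T\ge c\,t^2.\tag{11}$$

Taking $t=1/(k_0v)$ proves $\epsilon_T\ge c/v^2$ for large $v$. No restriction on the stroke was used, so this bound also covers one-way translation.

Now consider the sinusoidal trajectory of Ref. [3], $R=-(L/2)\cos\Omega t$, with $L$ large.

- If $\Omega\ge\pi/T$, choose a multiple $t$ of $\pi/\Omega$ in $[T/2,T]$. Then $G_k(t)=tJ_0(kL/2)$. The asymptotic form of the Bessel function gives $\int_IJ_0(kL/2)^2dk\ge c/L$.
- If $\Omega<\pi/T$, then $|R(s)-R(0)|\le\pi^2Ls^2/(4T^2)$, and Eq. (11) applies with $t=cL^{-1/2}$.

In both cases

$$\epsilon_T\ge c/L,\quad\text{with $c$ independent of }\Omega.\tag{12}$$

This floor comes from the time spent near the turning points, where Ref. [3] observed sudden losses of fidelity.

For motion at constant speed from end to end, $J_0(kL/2)$ is replaced by $\sin(kL/2)/(kL/2)$. If one sweep lasts longer than $T$, we use Eq. (11) with $t=c/L$ instead. That protocol therefore has $\epsilon_T\ge c/L^2$ at every speed.

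### C. Bounded stroke

We prove that any family of trajectories with $|R|\le L/2$ satisfies

$$\liminf_{L\to\infty}L^3\epsilon_T\ge12\,S\sup_{t\le T}\sigma(t)^2.\tag{13}$$

It suffices to consider a subsequence on which $\epsilon_T=O(L^{-3})$.

*Step 1.* For each fixed $\phi$ and $t\le T$,

$$\mathbb E\|K(t)\phi\|^4\to0.\tag{14}$$

Since $\|K\|\le bT$, it is enough to treat the second moment and to take $\phi$ in the domain of $H_0$. We use Eq. (9) without $Q$. For $k\in I$, integration by parts bounds the inner norm by $C(|G_k(t)|+\int_0^t|G_k|\,ds)$. By Eq. (10), this part of the integral tends to zero. The remaining part is at most $(NT\|\phi\|)^2\int_{I^c}\hat\Gamma\,dk/2\pi$, which is arbitrarily small for a suitable $I$.

*Step 2.* Integration by parts in Eq. (7) gives the exact identity

$$\delta(t)=-i[K(t),\Pi]-i[K(t),\delta(t)]+\int_0^t\big[K,[V_I,\Pi+\delta]\big]\,ds.$$

Fix $t$ with $\sigma(t)>0$, and set $\chi=QY(t)\psi/\sigma(t)$. Taking a matrix element, we have

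$$\langle\chi|\delta(t)|\psi\rangle=-i\langle\chi|K(t)|\psi\rangle+q+q'.\tag{15}$$

The term $q=\int_0^t\langle\chi|[K,[V_I,\Pi]]|\psi\rangle ds$ is quadratic in $V$. With $\kappa(s)=\|K(s)\chi\|+\|K(s)\psi\|$, the remainder satisfies

$$|q'|\le\kappa(t)D(t)+2b\int_0^t\kappa(s)D(s)\,ds.$$

*Step 3.* We correlate Eq. (15) with the slope of the disorder. Fix $\theta>0$, and put

$$\Lambda=(1+2\theta)L,\qquad\zeta=\int_{-\Lambda/2}^{\Lambda/2}y\,V(y)\,dy.$$

Then $\mathbb E\zeta^2=S\Lambda^3/12+O(L^2)$. Also $\mathbb E\zeta^4=O(L^6)$, since quadruples with no isolated point occupy a volume $O(L^2)$.

The symmetry $V\to-V$ gives $\mathbb E[\zeta q]=0$. Hölder's inequality and Eq. (14) give

$$\mathbb E|\zeta q'|=O(L^{3/2})\cdot o(1)\cdot O(L^{-3/2})=o(1).$$

For the first term in Eq. (15), let $h(y)=\mathbb E[\zeta V(y)]$. Since $\Gamma$ is even and has range $r$, we have $h(y)=Sy$ for $|y|\le\Lambda/2-r$. Everywhere, $|h(y)|\le C(|y|+r)$. For large $L$ and every $|R|\le L/2$ it follows that

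$$|h(x+R)-S(x+R)|\le C_\theta\,|x|\,\mathbf 1_{|x|>\theta L/2}.$$

Applied to $\psi_s$ and integrated over $s$, this error tends to zero by dominated convergence. The scalar term $SR(s)$ drops out because $\chi\perp\psi$. Thus, whatever the trajectory,

$$\mathbb E\big[\zeta\langle\chi|K(t)|\psi\rangle\big]=S\langle\chi|Y(t)\psi\rangle+o(1)=S\sigma(t)+o(1).$$

The left side of Eq. (15) has modulus at most $D(t)$. The Cauchy–Schwarz inequality therefore gives

$$S^2\sigma(t)^2+o(1)\le\big[S\Lambda^3/12+O(L^2)\big]\,\epsilon(t).$$

Letting $L\to\infty$ and then $\theta\to0$ proves Eq. (13). Together with Sec. III B, this proves all the lower bounds in Theorem 1.

## IV. Optimal alternating translation

### A. The trajectory

We want the time spent near each point to follow the parabola

$$\mu_L(y)=\frac{3}{2L}\Big(1-\frac{4y^2}{L^2}\Big)_+ .$$

A turning point creates a jump in this dwell-time density. We prevent the jumps from accumulating by using loops of growing amplitude, each of which fills the jumps left by the preceding one.

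Assume $L\ge1$ and $v\ge L^{3/2}$, and define

$$\eta=(L^{3/2}/v)^{1/2}\le1,\qquad n=\lceil\sqrt L/\eta\rceil,\qquad y_j=\frac L2\sqrt{j/n}.$$

One period consists of the loops $j=1,\dots,n$. In loop $j$ the trap moves along $0\to y_j\to-y_j\to0$ with speed

$$|\dot R|=\begin{cases}v,&|R|\le y_{j-1},\\[4pt]\dfrac{v}{1+j-4nR^2/L^2},&y_{j-1}<|R|\le y_j.\end{cases}\tag{16}$$

The speed always lies between $v/2$ and $v$. Loop $j$ adds $2/|\dot R|$ to the dwell-time density on $(-y_j,y_j)$. By induction, the density after $j$ loops is

$$\nu_j(y)=\frac2v\Big(1+j-\frac{4ny^2}{L^2}\Big)\mathbf 1_{|y|<y_j}.\tag{17}$$

The period is $P=(2L/v)(1+2n/3)\le C\eta$. The normalized density over one period is

$$\mu=\frac{\nu_n}{P}=(1-\alpha)\mu_L+\frac\alpha L\mathbf 1_{|y|<L/2},\qquad\alpha=\frac3{2n+3}\le\frac{C\eta}{\sqrt L}.\tag{18}$$

We use one elementary estimate repeatedly. Let $g$ and $h$ be compactly supported, with $g$ Lipschitz and $h$ of total variation $\mathrm{TV}(h)$. Put $F(x)=\int V(x+y)(g+h)(y)\,dy$. For $m\ge1$, if $V^{(m-1)}$ is bounded, then

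$$\begin{aligned}|F^{(m)}(x)|&\le C_m\big(\|g'\|_{L^1}+\mathrm{TV}(h)\big),\\ \|F^{(m)}(x)\|_{\mathbb E}&\le C_m\big(\|g'\|_{L^2}+\mathrm{TV}(h)\big).\end{aligned}\tag{19}$$

Indeed, $F^{(m)}=-\int V^{(m-1)}(x+y)\,d(g+h)(y)$, and the covariance of $V^{(m-1)}$ is bounded and has range $r$.

### B. Effective potential

The period average of the disorder is $\bar V(x)=\int V(x+y)\mu(y)\,dy$. We show that to leading order it acts as a uniform gradient, equal to the least-squares slope

$$\xi=-\int V\mu_L'\,dy=\frac{12}{L^3}\int_{-L/2}^{L/2}yV(y)\,dy,\qquad\mathbb E\xi^2=\frac{12S}{L^3}[1+o(1)].\tag{20}$$

Equations (18) and (19) give $|\bar V'|\le C/L$ and $\|\bar V'(x)\|_{\mathbb E}\le CL^{-3/2}$. Moreover, $\|\mu_L'(\cdot-x)-\mu_L'\|_{L^2}^2\le CL^{-3}\min(1,|x|/L)$, so

$$\|\bar V'(x)-\xi\|_{\mathbb E}\le CL^{-3/2}\big[\eta+\min(1,|x|/L)^{1/2}\big].$$

Put $B=\sum_i[\bar V(x_i)-\bar V(0)]$. Integrating these bounds, we find for any fixed $\phi$ with $\||x|\phi\|<\infty$ that

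$$|B|\le\min(2b,\,C|x|/L),\qquad\|B\phi\|_{\mathbb E}\le CL^{-3/2}\||x|\phi\|,\tag{21}$$

$$\|(B-\xi X)\phi\|_{\mathbb E}=o(L^{-3/2})\qquad(L\to\infty,\ \eta\to0).\tag{22}$$

The averaged evolution $\bar\psi_t=e^{-i(H_0+B)t}\psi$ satisfies

$$\bar\psi_t=\psi_t-i\int_0^te^{-i(H_0+B)(t-s)}B\psi_s\,ds.\tag{23}$$

For $t\le T$, Eq. (21) then yields

$$\|\bar\psi_t-\psi_t\|\le C/L,\qquad\|\bar\psi_t-\psi_t\|_{\mathbb E}\le CL^{-3/2}.\tag{24}$$

When $\eta\to0$, Eq. (22) and dominated convergence allow us to replace $B\psi_s$ by $\xi X\psi_s$ in Eq. (23). The first bound in Eq. (21) and Duhamel's formula show that $e^{-i(H_0+B)\tau}\to e^{-iH_0\tau}$ on each fixed vector. This convergence is uniform in the realization and in $\tau\le T$. Hence

$$\bar\psi_t=\psi_t-i\xi e^{-iH_0t}Y(t)\psi+o(L^{-3/2})$$

in the norm $\|\cdot\|_{\mathbb E}$. Projecting orthogonally to $\psi_t$ gives, uniformly for $t\le T$,

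$$\mathbb E\,D(\bar\psi_t,\psi_t)^2=\big[12S\sigma(t)^2+o(1)\big]L^{-3}.\tag{25}$$

This subsection used no differentiability of $V$.

### C. Correction at finite velocity

We now compare the true evolution with the averaged one. Define

$$z(t,x)=\int_0^t[V(x+R(s))-\bar V(x)]\,ds,\qquad Z=\sum_iz(t,x_i).$$

The function $z$ has period $P$. During loop $j$ of the first period, Eq. (17) shows that it has the form used in Eq. (19), with

$$g(y)=\frac2v\Big(j-1-\frac{4ny^2}{L^2}\Big)_+-t(1-\alpha)\mu_L(y).$$

The function $h$ is the sum of three terms:

- the step $(2/v)\mathbf 1_{|y|<y_{j-1}}$;
- the dwell-time density of the unfinished loop;
- the step $-(t\alpha/L)\mathbf 1_{|y|<L/2}$, whose height is at most $P\alpha/L=2/v$.

Thus $\mathrm{TV}(h)\le C/v=C\eta^2L^{-3/2}$, independently of the number of loops. Also, $g$ is supported in the stroke and $|g'|\le CP/L^2$. For $m=1,2$ and all $t$, Eq. (19) gives

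$$|\partial_x^mz|\le C\eta/L,\qquad\|\partial_x^mz\|_{\mathbb E}\le C\eta L^{-3/2}.\tag{26}$$

Write $\Psi=e^{-iZ-iN\bar V(0)t}\Phi$. The Schrödinger equation becomes, exactly,

$$i\partial_t\Phi=[H_0+B+A(t)]\Phi,\qquad A=-\nabla Z\cdot p+\tfrac i2\nabla^2Z+\tfrac12|\nabla Z|^2.\tag{27}$$

Consequently $\|\Phi(t)-\bar\psi_t\|\le\int_0^t\|A(s)\bar\psi_s\|\,ds$. We split $\bar\psi_s$ into $\psi_s$ and $\bar\psi_s-\psi_s$.

Since $\psi_s$ is not random, Eq. (26) gives $\|A\psi_s\|_{\mathbb E}\le C\eta L^{-3/2}$.

For the difference, we use $\|p\phi\|^2\le2\|\phi\|\|H_0\phi\|$ and $\|H_0\bar\psi_s\|\le\|H_0\psi\|+4b$. With Eq. (24), these give $\|p(\bar\psi_s-\psi_s)\|\le CL^{-1/2}$. The first bound in Eq. (26) then yields $\|A(\bar\psi_s-\psi_s)\|\le C\eta L^{-3/2}$.

It remains to undo the transformation. We have $D(\Psi,\psi_t)=D(\Phi,e^{iZ}\psi_t)$, and

$$\|D(e^{iZ}\psi_t,\psi_t)\|_{\mathbb E}\le\|[Z(t,x)-Z(t,0)]\psi_t\|_{\mathbb E}\le C\eta L^{-3/2}\||x|\psi_t\|.\tag{28}$$

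The triangle inequality now gives

$$\sqrt{\epsilon(t)}=\|D(\bar\psi_t,\psi_t)\|_{\mathbb E}+O(\eta L^{-3/2})\qquad(t\le T).\tag{29}$$

Equations (25) and (29) show that the trajectory (16) attains the limit in Eq. (6).

For $\eta=1$, Eqs. (24) and (29) give $\epsilon_T\le CL^{-3}$. For arbitrary large $L$ and $v$, we apply this with stroke $L'=\min(L,v^{2/3})$ and speed $L'^{3/2}$. This proves the upper bound in Eq. (5).

Finally, let $V$ be merely bounded and let the speed be unrestricted. Fix $L$ and $n$, and traverse the same path with $P\to0$. Each term of the Dyson series for $e^{iH_0t}\Psi(t)$ is an integral of a continuous vector function of the times $s_l$ and the periodic phases $s_l/P$. By the Riemann–Lebesgue lemma, it converges to the term with the phases averaged.

The series is dominated by $e^{bT}$, and its sum is uniformly Lipschitz in $t$. Hence $\Psi(t)$ converges to $\bar\psi_t$, up to a phase, uniformly for $t\le T$. Taking $n/\sqrt L\to\infty$ and using Eq. (25) completes the proof of Theorem 1. ∎

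### D. Trapped bosons at long times

Let $V_0=\omega^2x^2/2$, and let $\psi$ be the ground state of $N$ bosons, with energy $E_0$. The centre of mass separates, as in Kohn's theorem [13]. Thus $X\psi$ is an eigenvector with energy $E_0+\omega$ and squared norm $N/(2\omega)$, and

$$\sigma(t)^2=\frac{2N}{\omega^3}\sin^2\frac{\omega t}{2}.$$

For $T\ge\pi/\omega$, Theorem 1 gives the optimal infidelity $24NS/(\omega^3L^3)$. It is independent of the interaction, which may be a contact interaction. For smooth potentials, the same value persists far beyond any fixed $T$.

**Theorem 2.** *Suppose that $w$ and $V$ are smooth, and that they and each of their derivatives are uniformly bounded. For the trajectory (16) and every integer $M\ge1$, as $L\to\infty$ and $\eta\to0$,*

$$\sup_{t\le\eta^{-M}}\epsilon(t)=\frac{24NS}{\omega^3L^3}\,[1+o(1)].\tag{30}$$

The lower bound follows from Eq. (13). For the upper bound, we construct an approximate Floquet state near the ground state of the averaged Hamiltonian. Constants may now depend on $M$, but not on $t$.

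*The averaged ground state.* We use the norms $\|\phi\|_k=\|(H_0+1)^k\phi\|$. They are equivalent to the usual oscillator norms, which control $x^\alpha\partial^\beta\phi$ for $|\alpha|+|\beta|\le2k$. Equation (19) now applies for every $m$. Hence $B$ and $A(t)$ map the space with index $k+1$ to the space with index $k$, with norms at most $C_k/L$ and $C_k\eta/L$ respectively.

The ground state of $H_0$ is simple and isolated. By regular perturbation theory [14], for large $L$ the operator $H_0+B$ has a normalized ground state $\varphi$ with a gap bounded below uniformly. Its energy is $\bar E=E_0+O(1/L)$, and $\|\varphi-\psi\|_k\le C_k/L$. For higher $k$, the last bound follows by iterating the eigenvalue equation.

Put $\bar H=H_0+B-\bar E$. Its inverse on $\varphi^\perp$ is uniformly bounded in each of these norms, since the norms defined with $H_0+B$ are uniformly equivalent to them.

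Projecting the eigenvalue equation with $Q$ and using Eq. (22), we find

$$Q\varphi=-(H_0-E_0)^{-1}QB\psi+O(L^{-2})=-\frac\xi\omega X\psi+o(L^{-3/2}),$$

where the last error is in $\|\cdot\|_{\mathbb E}$. Therefore

$$\mathbb E\,D(\varphi,\psi)^2=\frac{6NS}{\omega^3L^3}[1+o(1)].\tag{31}$$

*The approximate Floquet state.* For $P$-periodic functions of time, let $\|\cdot\|_k$ include the root-mean-square average over a period. Set $\beta=\|A\varphi\|_M$. We write $A\varphi=A\psi+A(\varphi-\psi)$ and use Eq. (26) for all $m$. This gives

$$\beta\le C\eta/L,\qquad\|\beta\|_{\mathbb E}\le C\eta L^{-3/2}.\tag{32}$$

For a periodic function $u$ and a number $\lambda$, define the residual

$$\varrho=(-i\partial_t+\bar H+A-\lambda)u .$$

We start from $u=\varphi$ and $\lambda=0$, for which $\varrho=A\varphi$. At each step, decompose $\varrho=\gamma\varphi+\varrho_\perp+\tilde\varrho$. Here $\gamma\varphi+\varrho_\perp$ is the time average, with $\varrho_\perp\perp\varphi$.

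The primitive $J(t)=\int_0^t\tilde\varrho\,ds$ is periodic, and its supremum in the $k$th norm is at most $P\|\tilde\varrho\|_k$. We update

$$u'=u+f,\qquad f=-\bar H^{-1}\varrho_\perp-iJ,\qquad\lambda'=\lambda+\gamma.$$

Direct substitution gives the new residual

$$\varrho'=-i\bar HJ+(A-\lambda')f-\gamma(u-\varphi).$$

Inductively, $u-\varphi$ and $\lambda'$ are $O(\beta)$ in the norms needed. Since $P\le C\eta$ and $\beta\le C\eta$, each step gives $\|\varrho'\|_k\le C\eta\|\varrho\|_{k+1}$. After $M$ steps,

$$\sup_t\|u(t)-\varphi\|\le C\beta,\qquad\|\varrho\|_0\le C\eta^M\beta.\tag{33}$$

The operator $-i\partial_t+\bar H+A$ is symmetric on periodic functions, so $|\mathrm{Im}\,\lambda|\,\|u\|_0\le\|\varrho\|_0$. We may therefore replace $\lambda$ by its real part, which at most doubles the residual.

*The fidelity.* Let $\mathcal U(t)$ be the propagator of $\bar H+A(t)$. Duhamel's formula gives

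$$\|\mathcal U(t)u(0)-e^{-i\lambda t}u(t)\|\le(t+P)\|\varrho\|_0.$$

With Eq. (33) and the triangle inequality, it follows that

$$D(\mathcal U(t)\psi,\psi)\le2D(\varphi,\psi)+C\beta(1+t\eta^M).$$

By Eq. (27), $\Phi(t)$ equals $\mathcal U(t)\psi$ up to a phase. Equation (28) holds at all times because $\psi$ is stationary. Combining these facts with Eqs. (31) and (32), we obtain

$$\sqrt{\epsilon(t)}\le\Big(\frac{24NS}{\omega^3L^3}\Big)^{1/2}[1+o(1)]+C\eta L^{-3/2}(1+t\eta^M).$$

This proves Eq. (30). ∎

## V. Summary and discussion

We have found the optimal protection that translation can give against short-range static disorder in one dimension. To keep the infidelity below a small value $\epsilon$ for a fixed time, it is necessary and sufficient, up to constant factors, that

$$L\gtrsim\epsilon^{-1/3},\qquad v\gtrsim\epsilon^{-1/2}.$$

These conditions replace the first-order criterion of Ref. [3] by a nonperturbative one that covers all trajectories. The sinusoidal protocol needs a stroke of at least order $\epsilon^{-1}$, however fast it is driven. A stroke of order $v^{2/3}$ already achieves the best order possible with an unlimited track.

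For $v\gg L^{3/2}$, the loops of Eq. (16) are optimal including the coefficient. With units restored, the optimum for the ground state of $N$ harmonically trapped bosons is $24NS/(\hbar m\omega^3L^3)$. For smooth potentials it is maintained for longer than any power of $v/L^{3/2}$.

The results are asymptotic. The error terms depend on $N$ and on the disorder strength, so we make no claim about the Gross–Pitaevskii limit $N\to\infty$. We have bounded the speed but not the acceleration, and have assumed that the compensating force is exact. Bounded acceleration, errors in the drive and time-dependent disorder remain to be studied.
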